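\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corintro}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{para}[lem]{}
\theoremstyle{remark}
\newtheorem{exs}[lem]{Examples}
\numberwithin{equation}{lem}

\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\G}{\mathbf G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\sO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tF}{\widetilde F}
\newcommand{\FAS}{F^{\rm AS}}
\newcommand{\FBK}{F^{\rm BK}}
\newcommand{\Sm}{\mathbf{Sm}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
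\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[The image of the characteristic form]{The Abbes--Saito formula for reciprocity sheaves and the image of the characteristic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"ulling and Saito characterized the motivic ramification filtration of a reciprocity sheaf by a regularity condition on a dilatation. We find all solutions of this condition. On any simple normal crossing pair over a perfect field they are locally generated by tame sections and explicit symbols, as in the filtrations of Brylinski, Kato and Matsuda. This determines the image of the characteristic form for every reciprocity sheaf and answers a question of R\"ulling and Saito. No compactification is assumed.
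\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a reciprocity sheaf, in the sense of \cite{KSY}, over a perfect field $k$ of characteristic $p\ge 0$. Let $X$ be smooth over $k$, and let $R=\sum n_iD_i$ be an effective divisor whose support $D=\sum D_i$ has simple normal crossings. We call $(X,R)$ an \emph{SNC pair} and put $U=X\setminus D$. The transfers of $F$ define a subgroup $\tF(X,R)\subset F(U)$ of sections with ramification bounded by $R$, and these subgroups form a Nisnevich sheaf $\tF_{(X,R)}$ on $X$. The sections of $\tF_{(X,D)}$ are called \emph{tame}.

Following Abbes and T.~Saito \cite{AS11}, \cite{TS}, R\"ulling and S.~Saito use the dilatation $p_1,p_2:P_X^{(R)}\rightrightarrows X$ of $X\times X$ along the diagonal copy of $R$ to define
\[\FAS(X,R)=\{a\in F(U)\mid p_2^*a-p_1^*a\in F(P_X^{(R)})\}.\]
Their Abbes--Saito formula \cite[Theorem 1]{RS} states that $\tF(X,R)=\FAS(X,R)$ if
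\[(*)\qquad X \text{ is dense open in a smooth projective }\overline X\text{ with }\overline X\setminus U\text{ an SNC divisor}.\]
Let $D'$ be the sum of the $D_i$ with $n_i\ge2$. Over such a $D_i$ the dilatation is the vector bundle with sections $T_X(-R)|_{D_i}$. Restricting $p_2^*a-p_1^*a$ to these bundles gives an additive $F$-valued function of a vector $\xi$, the \emph{characteristic form} $\cha^{(R)}(a)$. Under $(*)$ its kernel is $\tF(X,R-D')$ \cite[Theorem 2]{RS}. The introduction of \cite{RS} asks for its image, for general $F$ and $(X,R)$.

The Abbes--Saito formula tests a given section, but it does not produce the sections which pass the test. The purpose of this paper is to write all of them down. The image of the characteristic form then follows.

\medskip

The answer depends on the following data. Let $\DD^j$ be the group of sections
\[\phi=\phi(t;u_1,\dots,u_j)\in F(\A^1\times\G_m^j)\]
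which vanish at $t=0$ and are multiplicative in each $u_l$, i.e., take products to sums. It carries the operators
\[(\tr_n\phi)(t;u)=\sum_{s^n=t}\phi(s;u),\qquad (\partial\phi)(t;u_2,\dots,u_j)=\phi(t;t,u_2,\dots,u_j).\]
Here the sum is a transfer, $\partial\phi$ extends to an element of $\DD^{j-1}$ (Lemma \ref{lem:weight}), and $\partial=0$ on $\DD^0$. Set
\[\DD^j_r=\{\phi\in\DD^j\mid \tr_n\phi=0\text{ and }\tr_n\partial\phi=0\text{ for all }n>r\}.\]
This definition does not involve the ramification filtration. For $\phi\in\DD^j_r$ with $r\ge1$ we show that there are unique sheaf homomorphisms $\lambda:\Omega^j\to F$ and $\mu:\Omega^{j-1}\to F$, the \emph{leading terms} of $\phi$, with
\[\tr_r\phi=\lambda(t\dlog u_1\cdots\dlog u_j),\qquad \tr_r\partial\phi=\mu(t\dlog u_2\cdots\dlog u_j).\]

Let $g,u_1,\dots,u_j\in\sO(U)^\times$, and let $v_i$ be the order along $D_i$. We call the \emph{symbol} $\phi(g;u_1,\dots,u_j)\in F(U)$, with $r$ regarded as part of the data, \emph{$R$-admissible} if for each $i$ one of the following holds:
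\begin{itemize}
\item[(A1)] $-r\,v_i(g)<n_i$;
\item[(A2)] $-r\,v_i(g)=n_i$, $p>0$, $p$ divides $v_i(u_1),\dots,v_i(u_j)$, and either $p$ divides $v_i(g)$ or $\lambda=0$.
\end{itemize}
Let $\FBK_{(X,R)}$ (for Brylinski--Kato) be the Nisnevich sheaf generated by the tame sections and the locally defined $R$-admissible symbols. Our main result is the following; see Theorems \ref{thm:AS} and \ref{thm:BK}.

\begin{theorem}\label{thm:intro1}
For every reciprocity sheaf $F$ and every SNC pair $(X,R)$,
\[\tF_{(X,R)}=\FAS_{(X,R)}=\FBK_{(X,R)}.\]
\end{theorem}

Write $\dlog u=\dlog u_1\wedge\dots\wedge\dlog u_j$, and let $\iota_\xi$ denote contraction. To an $R$-admissible symbol attach the function of $\xi\in T_X(-R)|_{D_i}$, for $D_i\subset D'$, given by
\[\tag{1}\label{eq:main}
\xi\longmapsto \lambda\bigl(\iota_\xi(g^r\dlog g\wedge\dlog u)\bigr)+\mu\bigl(\iota_\xi(g^r\dlog u)\bigr).\]
The first term is omitted if $\lambda=0$, and the second if $j=0$. There is one correction. If $p=n_i=-r\,v_i(g)=2$, we add on $D_i$ the term
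\[\tag{2}\label{eq:corr}\phi(z^eg\,\tau^e;u'_1,\dots,u'_j),\]
where $z$ is an equation of $D_i$, $e=-v_i(g)$, $\tau=\xi(z)/z^2$, and $u_l'=u_l/z^{v_i(u_l)}$.

\begin{theorem}\label{thm:intro2}
For every reciprocity sheaf $F$ and every SNC pair $(X,R)$, the characteristic form is an isomorphism from $\tF_{(X,R)}/\tF_{(X,R-D')}$ onto the Nisnevich sheaf of abelian groups generated by the functions \eqref{eq:main}, corrected by \eqref{eq:corr}, of the $R$-admissible symbols.
\end{theorem}

When $p$ does not interfere, both statements involve only the groups $\Hom(\Omega^j,F)$.

\begin{corintro}\label{cor:intro}
\textup{(1)} If $p=0$, or if $p>n_i$ for all $i$, then
\[\tF_{(X,R)}=\tF_{(X,D)}+\sum_{j\ge0}\ \sum_{\lambda\in\Hom(\Omega^j,F)}\lambda\bigl(\Omega^j_X(\log D)(R-D)\bigr).\]
\textup{(2)} Let $D=\Div(z)$ be smooth, and assume $n\ge2$ and $n(n-1)\ne0$ in $k$. The image of $\cha^{(nD)}$ is generated by the functions $\xi\mapsto\lambda\bigl(z^{-n}\xi(z)\,\eta\bigr)$, where $j\ge0$, $\eta\in\Omega^j_D$ and $\lambda\in\Hom(\Omega^j,F)$.
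\end{corintro}

Descriptions by symbols were known for particular sheaves. The filtrations on Witt vectors and Galois cohomology are due to Brylinski \cite{Br}, Kato \cite{Ka}, Matsuda \cite{Ma} and Kato--Russell \cite{KR}. For characters, they were compared with the filtrations defined by dilatations in \cite{AS09} and \cite{Ya}. For Witt vectors and characters, they were compared with the motivic filtration in \cite{RS0}. The de Rham--Witt sheaves are treated in \cite{RR} and \cite{KM}. The characteristic forms of Witt vectors, characters and differential forms are computed in \cite[\S\S5--6]{RS}. To our knowledge, the second equality of Theorem \ref{thm:intro1} and the image in Theorem \ref{thm:intro2} are new for general $F$, even in characteristic zero.

Resolution of singularities in positive characteristic has recently been announced; see \cite{JS}. A sufficiently strong form of it would make $(*)$ automatic locally on $X$, and so give the first equality of Theorem \ref{thm:intro1}. We do not use it, and it would not give the second equality. Our description is by generators: we do not determine all relations among them.

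\medskip

The proof has three steps. In section \ref{sec:AS} we show that wild polar parts are locally pulled back from affine spaces. This removes $(*)$ and reduces everything to tori. In section \ref{sec:log} we prove a logarithmic Abbes--Saito formula, and use it to show that the leading part of a characteristic form has slope at most one at infinity. Sections \ref{sec:torus} and \ref{sec:symb} then decompose $F(\G_m^d)$ into summands indexed by rational rays and compute the variation of each summand. Section \ref{sec:image} completes the proofs.

The ray decomposition is analogous to the decomposition of the $K$-theory of Laurent polynomial rings into Nil groups \cite{Da}; in one variable it is the analogue of Bass's fundamental theorem. The groups $\DD^j$ are modelled on the curves of Cartier and Bloch \cite{Bl}.

\subsection*{Notations}
$\Sm$ is the category of smooth separated $k$-schemes of finite type. Sheaves are extended to essentially smooth schemes by colimits, and we often write $a(x)$ for a pullback $x^*a$. The differentials $\Omega^j$ are absolute; for $p>0$ they agree with those over $k$. $\Hom$ denotes homomorphisms of abelian sheaves on $\Sm$. We write $K\{\pi\}$ and $K\{\pi,s\}$ for the henselizations of polynomial rings at the origin.

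A \emph{toric pair} is an SNC pair with $X=\A^\nu\times\G_m^{d-\nu}$ and $D_i=\{x_i=0\}$ for $i\le\nu$. It satisfies $(*)$.

\section{Review of reciprocity sheaves and characteristic forms}\label{sec:rev}

\begin{para}\label{para:facts}
The groups $\tF(X,R)$ are contravariant for left proper admissible correspondences, and $F(U)=\bigcup_n\tF(X,nD)$. We put $(S,E)\otimes(S',E')=(S\times S',E\times S'+S\times E')$. We use the following results of Saito.
\begin{itemize}
\item[(P1)] On a smooth scheme, restriction of $F$ to a dense open subset is injective. A generic section which is regular at all points of codimension one is regular \cite[Theorems 0.2, 3.1]{S20}.
\item[(P2)] For an SNC pair $(S,E)$, the Nisnevich cohomology of $\tF$ on $(S,E)\otimes(\P^1,\infty)$ equals that on $(S,E)$ \cite[Theorem 9.3]{S20}.
\item[(P3)] If $f:Y\to X$ is a morphism in $\Sm$, and $E\subset Y$ and $D\subset X$ are reduced SNC divisors with $f^{-1}(D)\subset E$ as sets, then $f^*\tF(X,D)\subset\tF(Y,E)$ \cite[\S6]{S23}.
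\end{itemize}
\end{para}

\begin{para}\label{para:trait}
Throughout, $O$ denotes the henselian local ring of a smooth $k$-scheme at a point of codimension one. It has maximal ideal $\fm$, valuation $v$, fraction field $L$ and residue field $K$, and $O\cong K\{\pi\}$. An element of $F(L)$ is \emph{tame} if it lies in $\tF(\Spec O,\Div\pi)$. For $b,b'\in F(L)$ we write
\[b\sim b'\quad\Longleftrightarrow\quad b-b'\in\ker\bigl(F(O)\to F(K)\bigr).\]
An \emph{$O$-point} of $(X,D)$ is a morphism $x:\Spec O\to X$ taking the generic point into $U$. It is \emph{transversal} if $v(x^*D)=1$.
\end{para}

\begin{para}\label{para:symb}
We need the local symbols of \cite{HLS} in dimensions one and two; see \cite[1.3]{RS}. The symbol $(-,-):F(L)\otimes L^\times\to F(K)$ is invariant under $K$-automorphisms of $K\{\pi\}$. It satisfies $(b,u)=v(u)\,b(0)$ if $b$ is regular. It vanishes if $b$ has modulus $\Div\pi^n$ and $u\in1+\fm^n$, where $n\ge1$. It obeys the reciprocity law on $\P^1_K$.

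For $a\in\tF(\Spec K\{\pi,s\},\Div\pi^n)$, the symbol along the chain $\{0\}\subset\{\pi=0\}$ gives, with a suitable sign, a homomorphism $\langle-,-\rangle:K_2^M(K(\pi,s))\to F(K)$ such that:
\begin{itemize}
\item[(H1)] $\langle f,g\rangle=0$ if, at the generic point of $\pi=0$, $g$ is a unit and $f\equiv1$ mod $\pi^n$;
\item[(H2)] $\langle1-h/s,u\rangle=\bigl(a(\pi,h)-a(\pi,0),u\bigr)$ for $h\in\pi K[\pi]$ and $u\in K(\pi)^\times$.
\end{itemize}
Here (H1) is (HS3$'$) of \cite[1.3]{RS}. Property (H2) follows from (HS2$'$) and (HS4$'$), since the only other curves through the origin which contribute are $s=0$ and $s=h$.
\end{para}

\begin{para}\label{para:dil}
The smooth scheme $P=P_X^{(R)}$ is universal for pairs of maps to $X$ which pull $R$ back to the same Cartier divisor and agree on that divisor \cite[2.1]{RS}. For $n_i\ge2$ let $V_i=P\times_XD_i$. The restriction $\cha^{(R)}(a)$ of $p_2^*a-p_1^*a$ to $V_i$ is additive \cite[Lemma 4.8]{RS}. If $z_1,\dots,z_d$ are \'etale coordinates and $R=\Div z_1^n$, then $P$ has coordinates $z_l,\tau_l$ with
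\[p_2^*z_l=z_l+z_1^n\tau_l,\]
and the universal vector is $\xi=z_1^n\sum_l\tau_l\,\partial/\partial z_l$.

By (P1), membership in $\FAS(X,R)$ and identities between characteristic forms can be tested at the generic points of $D$. If $a\in\FAS(X,R-D_i)$, then $\cha^{(R)}(a)$ vanishes on $V_i$ \cite[Lemma 3.2]{RS}.
\end{para}

\begin{thm}[{\cite[Theorems 2.6, 2.10, 3.3]{RS}}]\label{thm:RS}
For every SNC pair, $\tF(X,R)\subset\FAS(X,R)$. Assume $(*)$. Then equality holds. If moreover $n_i\ge2$ and $\cha^{(R)}(a)$ vanishes on $V_i$, then $a\in\tF(X,R-D_i)$.
\end{thm}

\section{The Abbes--Saito formula}\label{sec:AS}

\begin{lem}\label{lem:Bass}
Let $S\in\Sm$ be connected, and let $u$ be the coordinate of $\G_m$. Every $a\in F(S\times\G_m)$ is uniquely a sum $a_-+a_0+a_+$ such that $a_+$ extends over $u=0$ and vanishes there, $a_-$ extends over $u=\infty$ and vanishes there, and $a_0-a_0(1)$ is multiplicative in $u$. The decomposition commutes with pullback in $S$. Moreover:
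\begin{enumerate}
\item $a_-(1/c)=-(a,1-cu)_{u=0}$ over $k(S)(c)$. In particular, $a$ is tame along $u=0$ if and only if $a_-=0$. Likewise it is tame along $u=\infty$ if and only if $a_+=0$.
\item If $a=a_0$ lies in $\tF((S',E)\otimes(\P^1,n\cdot0+n\cdot\infty))$, where $S=S'\setminus E$, then it lies in the same group with $n=1$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $n$, the section $a$ defines a morphism of sheaves with transfers
\[h_0(\P^1,n\cdot0+n\cdot\infty)_{\rm Nis}\longrightarrow F(S\times-).\]
The source is the relative Picard sheaf \cite{RY}. Its natural projections therefore identify it with
\[(\Z\oplus\G_m)\ \oplus\ h_0(\P^1,n\cdot0)_{\rm Nis}/\Z[\infty]\ \oplus\ h_0(\P^1,n\cdot\infty)_{\rm Nis}/\Z[0].\]
This gives a decomposition in which $\psi=a_0-a_0(1)$ is a homomorphism on $\G_m$ compatible with transfers.

The transfer of $\psi$ along $u\mapsto u^n$ is $\psi((-1)^{n-1}u)$. The transpose of this map is an admissible correspondence from $(\P^1,0+\infty)$ to $(\P^1,n\cdot0+n\cdot\infty)$. So (2) holds for such a decomposition, and $a_0$ is tame. Hence $a_0$ and $a_+$ do not contribute to the symbol in (1), and the reciprocity law for $a_-$ gives (1). In particular $a_\pm$ are determined by $a$.

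It remains to see that every multiplicative section $a$ is compatible with transfers. As $a(wu)-a(u)$ does not depend on $u$, we have $a_\pm(wu)=a_\pm(u)$. Setting $w=0$, respectively $w=\infty$, gives $a_\pm=0$. Thus $a=\psi$.
\end{proof}

\begin{lem}\label{lem:polar}
Let $(S,E)$ be the henselization of an SNC pair at a point. Let $Y$ be the henselization of $S\times\A^1_\pi$ at the closed point of the zero section. For $n\ge2$ and $a\in\tF(Y,E+\Div\pi^n)$ there is $b(t)\in\tF((S,E)\otimes(\P^1,n\cdot\infty))$ with
\[b(0)=0,\qquad a-b(1/\pi)\in\tF(Y,E+\Div\pi),\qquad b(t)=-(a,1-t\pi).\]
In particular, $a\in F(L)$ is tame if and only if $(a,1-t\pi)=0$ over $K(t)$.
\end{lem}

\begin{proof}
The quotient of $\tF_{(S,E)\otimes(\P^1,n\cdot0+\infty)}$ by $\tF_{(S,E)\otimes(\P^1,\infty)}$ is supported on the zero section, so its global sections are its stalk at the closed point. By (P2), $H^1$ of the subsheaf vanishes. After changing $a$ by an element of $\tF(Y,E)$, we may therefore assume $a\in\tF((S,E)\otimes(\P^1,n\cdot0+\infty))$.

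Put $b(t)=a_-(1/t)$. By Lemma \ref{lem:Bass}(1) and reciprocity, $b$ is the pullback of $a$ by the correspondence
\[\Div\bigl((\pi^n+1-t\pi)/(\pi^n+1)\bigr)\]
from $\A^1_t$ to $\G_m$. This correspondence is admissible from $(\P^1,n\cdot\infty)$ to $(\P^1,n\cdot0+\infty)$, because $t=(\pi^n+1)/\pi$ has poles at $\pi=0$ and $\pi=\infty$. So $b$ has the stated modulus. Now apply Lemma \ref{lem:Bass}(2) to $a-a_-=a_0$.
\end{proof}

\begin{prop}\label{prop:red}
Let $(X,R)$ be the henselization of an SNC pair at a point of $D_1$, with $n_1\ge2$, and let $a\in\tF(X,R)$. There are a toric pair $(X_0,R_0)$, a section $B\in\tF(X_0,R_0)$, and a morphism $f:X\to X_0$ such that:
\begin{enumerate}
\item $f$ pulls the components of $R_0$ back to those of $R$, and $f^*R_0=R$;
\item $a-f^*B\in\tF(X,R-(n_1-1)D_1)$;
\item if $\cha^{(R)}(a)$ vanishes on $V_1$, then $\cha^{(R_0)}(B)$ vanishes over $\{x_1=0\}$.
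\end{enumerate}
\end{prop}

\begin{proof}
\'Etale coordinates identify $X$ with the henselization of $D_1\times\A^1_\pi$, compatibly with the divisors. Let $b$ be given by Lemma \ref{lem:polar}. It is defined over a connected SNC pair $(S,E)$ of finite type whose henselization at a point $s_0$ is $D_1$. We may assume that all components of $E$ contain $s_0$.

After shrinking $S$ around $s_0$, there is a finite flat map $\rho:S\to\A^{d-1}$ which is \'etale at $s_0$ and sends the components of $E$ into distinct coordinate hyperplanes. For $p>0$ this is \cite[Theorem 2]{Ke}, applied at a closed specialization of $s_0$. For $p=0$, choose a projective SNC compactification, and apply \cite[Lemma 6]{Ke} with an ample divisor which contains the boundary, avoids that closed point, and meets all strata of $\overline E$ properly. Let $E_0$ be the sum of these hyperplanes with the multiplicities of $E$. Then $E\le\rho^*E_0$, with equality near $s_0$.

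Let $h_1,\dots,h_q$ generate $\sO(S)$ as a module over $\sO(\A^{d-1})$. Define a section over $(\A^{d-1}\setminus E_0)\times\A^q\times\A^1$ by the transfer
\[B(y,c,t)=\sum_{\rho(s')=y}b\Bigl(s',\ t\sum_ic_ih_i(s')\Bigr).\]
Multiplication of $t$ by a regular function is admissible for $(\P^1,n_1\cdot\infty)$. So $B$ has modulus $(\A^{d-1},E_0)\otimes\A^q\otimes(\P^1,n_1\cdot\infty)$.

As $\rho$ is \'etale at $s_0$, the diagonal section of $D_1\times_{\A^{d-1}}S\to D_1$ is open and closed. Write its idempotent as $\sum c_i(s)h_i(s')$ with $c_i\in\sO(D_1)$. Since $b$ vanishes at $t=0$, we get
\[B(\rho(s),c(s),t)=b(s,t).\]
Take $f=(\pi,\rho,c)$, with first coordinate $x_1=1/t$. After adding $1$ where necessary, the coordinates which do not occur in $R_0$ pull back to units. Thus $f$ maps into a toric pair, and (1) and (2) hold.

In the situation of (3), the characteristic form of $b$ vanishes along $t=\infty$. Generically on that divisor, $B$ is obtained from $b$ by pullback along a morphism of pairs and a finite \'etale transfer. Both operations preserve this vanishing. For the transfer, note that two $O$-points with the same closed point pull a finite \'etale cover back to the same cover of $\Spec O$, and that their lifts are congruent to the same order.
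\end{proof}

\begin{thm}\label{thm:AS}
Theorem \ref{thm:RS} holds for every SNC pair, without $(*)$.
\end{thm}

\begin{proof}
Let $a\in\tF(X,R)$ with $n_1\ge2$, and suppose $\cha^{(R)}(a)$ vanishes on $V_1$. By Proposition \ref{prop:red} and Theorem \ref{thm:RS} for the toric pair, $a$ lies in $\tF_{(X,R-D_1)}$ at every Nisnevich stalk. Hence $a\in\tF(X,R-D_1)$.

Now let $a\in\FAS(X,R)$. Choose $R'\ge R$ with the same support and $a\in\tF(X,R')$. If $R'-D_i\ge R$, then $\cha^{(R')}(a)$ vanishes on $V_i$ by \ref{para:dil}, so $a\in\tF(X,R'-D_i)$. Induction gives $a\in\tF(X,R)$.
\end{proof}

From now on we test all modulus conditions at generic points.

\section{The Abbes--Saito formula (logarithmic form)}\label{sec:log}

\begin{lem}\label{lem:surface}
Let $a\in\tF(\Spec K\{\pi,s\},\Div\pi^n)$, $n\ge1$. For $c\in K^\times$ let $\chi(c)$ be the value at $\pi=0$ of the regular section $a(\pi,c\pi^n)-a(\pi,0)$. Then $n\chi(c)=0$. If $n\ge2$, then
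\[\bigl(a(\pi,\pi^{n-1})-a(\pi,0),\,1-c\pi\bigr)=(n-1)\chi(c).\]
\end{lem}

\begin{proof}
By (H2), $\chi(c)=\langle1-c\pi^n/s,\pi\rangle$. The Steinberg relation for $c\pi^n/s$, together with (H1), gives $n\chi(c)=0$.

Put $x=\pi^{n-1}/s$ and $y=c\pi$. Expanding the Steinberg relation
\[\Bigl\langle\frac{1-x}{1-xy},\frac{x(1-y)}{1-xy}\Bigr\rangle=0\]
and using (H1), we find $\langle1-x,1-y\rangle=\langle1-xy,x\rangle=(n-1)\chi(c)$. Now apply (H2).
\end{proof}

For $O$-points $x,y$ of $(X,D)$ and $m\ge1$, write $x\equiv_my$ if they agree modulo $\fm^m$ and $y^*z/x^*z\in1+\fm^m$ for a local equation $z$ of each component of $D$.

\begin{lem}\label{lem:tame}
If $a\in\tF(X,D)$ and $x\equiv_1y$, then $a(x)\sim a(y)$.
\end{lem}

\begin{proof}
Choose \'etale coordinates adapted to $D$. Write $y^*z_l=x^*z_l\,(1+\pi\tau_l)$ if $z_l$ defines a component of $D$, and $y^*z_l=x^*z_l+\pi\tau_l$ otherwise. Replacing $\pi\tau_l$ by $s\tau_l$ defines a map $\Spec K\{\pi,s\}\to X$ which equals $x$ on $s=0$ and $y$ on $s=\pi$. By (P3) the pullback of $a$ has modulus $\Div\pi$. Apply Lemma \ref{lem:surface} with $n=1$.
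\end{proof}

\begin{defn}\label{defn:slope}
Let $D$ be smooth and $m\ge1$. We say that $a\in F(U)$ has \emph{slope $\le m$} along $D$ if $a\in\tF(X,(m+1)D)$ and its characteristic form vanishes on the vectors tangent to $D$. \emph{Slope $\le0$} means tame. Let $\fil_m$ be the group of sections of slope $\le m$.
\end{defn}

The condition is generic on $D$. We have a chain
\begin{equation}\label{eq:chain}
\tF(X,D)=\fil_0\subset\fil_1\subset\tF(X,2D)\subset\fil_2\subset\tF(X,3D)\subset\cdots.
\end{equation}
By the first assertion of Lemma \ref{lem:surface} and additivity of the characteristic form,
\begin{equation}\label{eq:prime}
\tF(X,nD)=\fil_{n-1}\qquad\text{if }n\neq0\text{ in }k.
\end{equation}

\begin{prop}\label{prop:log}
Let $D$ be smooth and $a\in F(U)$. Consider the conditions:
\begin{itemize}
\item[(a)] $a$ has slope $\le m$;
\item[(b)] $a(y)-a(x)$ is tame for all transversal $O$-points with $x\equiv_my$;
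\item[(c)] $a(y)\sim a(x)$ for all transversal $O$-points with $x\equiv_{m+1}y$.
\end{itemize}
For $m\ge1$ they are equivalent. For $m=0$, \textup{(a)} and \textup{(c)} are equivalent.
\end{prop}

\begin{proof}
Choose \'etale coordinates with $D=\Div z_1$.

(a)$\Rightarrow$(b). Take $\pi=x^*z_1$ and write $y^*z_l=x^*z_l+\pi^m\tau_l$, so that $\tau_1\in\fm$. Changing $y$ modulo $\fm^{m+1}$ changes $a(y)$ by a regular section, so we may assume $\tau_1=0$. Define $\Spec K\{\pi,s\}\to X$ by $z_l\mapsto x^*z_l+s\tau_l$. Apply Lemma \ref{lem:surface} over $K(c)$ with $n=m+1$. By (a) we have $\chi(c)=0$, so $(a(y)-a(x),1-c\pi)=0$. Lemma \ref{lem:polar} gives (b).

(b)$\Rightarrow$(c). Let $Q$ be the logarithmic dilatation, as in \cite{AS11}. Concretely, it is an \'etale neighbourhood of $D\times\A^d$ in $X\times\A^d$, with the projection $q_1$ to $X$ and a second map $q_2$ given by
\[q_2^*z_1=z_1(1+z_1^m\tau_1),\qquad q_2^*z_l=z_l+z_1^m\tau_l\quad(l\ge2).\]
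Its transversal points are the pairs in (b). So (b) says that $q_2^*a-q_1^*a$ is tame. If $x\equiv_{m+1}y$, then $(x,y)\equiv_1(x,x)$ on $Q$, and Lemma \ref{lem:tame} gives (c). For $m=0$, the same lemma gives (a)$\Rightarrow$(c) directly.

(c)$\Rightarrow$(a). Transversal points which agree modulo $\fm^{m+2}$ satisfy $x\equiv_{m+1}y$. Thus $a\in\FAS(X,(m+2)D)$, with zero characteristic form. By Theorem \ref{thm:AS}, $a\in\tF(X,(m+1)D)$. At this level the vectors tangent to $D$ are represented by pairs $x\equiv_{m+1}y$, which gives (a).
\end{proof}

\begin{para}\label{para:chi}
Let $X=\A^1\times\G_m^{d-1}$, with coordinates $x_1=\pi,x_2,\dots,x_d$, and let $D=\Div\pi$. Fix $l$, and let $\sigma_h$ multiply $x_l$ by $1+h$. Let $m\ge1$. Assume $a\in\fil_m$ if $l=1$, and $a\in\tF(X,mD)$ if $l\ge2$. Then $a(\sigma_{c\pi^m}x)-a(x)$ is regular along $\pi=0$. We denote its restriction by
\[\chi_l(a)\in F(D\times\A^1_c).\]
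It is the restriction of a characteristic form to a line bundle (or zero, if $m=1$ and $l\ge2$), so it is additive in $c$. By Theorem \ref{thm:AS}, the kernel of $\chi_1$ is $\tF(X,mD)$. The common kernel of $\chi_2,\dots,\chi_d$ is $\fil_{m-1}$.
\end{para}

\begin{prop}\label{prop:lip}
The section $\chi_l(a)$ has slope $\le1$ along $c=\infty$.
\end{prop}

\begin{proof}
For $\eta\in\A^d$ put $\rho_\eta x=(x_i(1+\pi\eta_i))_i$, and set $a'(x,\eta)=a(\rho_\eta x)-a(x)$. We first show that $a'$ has slope $\le m-1$ along $D\times\A^d$. Let $(x,\eta)\equiv_m(x',\eta')$ be transversal points. Then
\[(1+\pi'\eta_i')/(1+\pi\eta_i)\equiv1\mod\fm^{m+1},\]
so $(\rho_\eta x,\rho_{\eta'}x')\equiv_1(x,x')$ as points of $Q$. Lemma \ref{lem:tame}, applied to $q_2^*a-q_1^*a$, gives $a'(x',\eta')\sim a'(x,\eta)$. This is condition \ref{prop:log}(c) for $m-1$.

Now introduce coordinates $w,y$ by $\pi=wy$ and $h=\pi^{m-1}y$, so that $h=c\pi^m$ with $c=1/w$. Work where $1+h\ne0$, and put
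\[b(x,h)=a(\sigma_hx)-a(x).\]
By hypothesis $b$ is regular along $y=0$, and its restriction there is $\chi_l(a)$. Since $y=0$ is transversal to $w=0$, it suffices to show that $b$ has slope $\le1$ along $w=0$. We check \ref{prop:log}(b) on the open set $y\neq0$.

Two transversal points related by $\equiv_1$ have the form $(x,h)$ and $(\rho_\eta x,h_1)$, with $\eta\in O^d$, $h\in\fm^{m-1}$ and $h_1\equiv h$ mod $\fm^m$. Then $\sigma_{h_1}\rho_\eta x\equiv_m\rho_\eta\sigma_hx$. Hence, modulo tame sections,
\[b(\rho_\eta x,h_1)-b(x,h)\equiv a'(\sigma_hx,\eta)-a'(x,\eta).\]
The right side is tame because $a'$ has slope $\le m-1$.
\end{proof}

\section{Reciprocity sheaves on tori}\label{sec:torus}

\begin{para}\label{para:pr}
Suppose $\G_m$ acts on $Z\in\Sm$. For $a\in F(Z)$ and $\epsilon\in\{-,0,+\}$, decompose $a(s\cdot z)\in F(\G_m\times Z)$ as in Lemma \ref{lem:Bass}. Let $\pr_\epsilon a$ be the value at $s=1$ of the $\epsilon$-component. For the translation action on $S\times\G_m$ we get $\pr_\epsilon a=a_\epsilon$.

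These operators commute with equivariant pullbacks. An action on an SNC pair lifts to the dilatation and to the bundles $V_i$. By Theorem \ref{thm:AS}, the operators therefore preserve $\tF(X,R)$, commute with characteristic forms, and preserve the chain \eqref{eq:chain}.

By Lemma \ref{lem:Bass}, every $\phi\in\DD^j$ is tame on $\A^1\times(\P^1)^j$. So by (P3) and Lemma \ref{lem:tame}, for $c\in O$ and $u_l\in L^\times$:
\begin{equation}\label{eq:res}
\begin{gathered}
\phi(c;u)\text{ is tame, and up to}\sim\text{it depends only on}\\
c\bmod\fm\text{ and on the }u_l\bmod(1+\fm).
\end{gathered}
\end{equation}
\end{para}

\begin{lem}\label{lem:weight}
Let $\phi\in\DD^j$, and let $g,u_1,\dots,u_j$ be semi-invariant units on $Z$. Then $\pr_\epsilon$ fixes $\phi(g;u)$ if $\epsilon$ is the sign of the weight of $g$, and kills it otherwise. Moreover $\partial\phi\in\DD^{j-1}$.
\end{lem}

\begin{proof}
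Consider $\phi(s^eg;s^{e_1}u_1,\dots,s^{e_j}u_j)$. If $e>0$, then \eqref{eq:res} shows that it extends over $s=0$ and vanishes there. If $e<0$, the same holds at $s=\infty$. If $e=0$, it is tame at both ends. Now apply Lemma \ref{lem:Bass}. Likewise, \eqref{eq:res} shows that $\partial\phi$ extends over $t=0$ with value zero.
\end{proof}

\begin{lem}\label{lem:liouville}
Let $\chi(x,c)\in F(\G_m^n\times\A^1)$ be additive in $c$ and of slope $\le1$ along $c=\infty$. Then $\chi$ is a finite sum of sections $\theta(x^\beta c;x_J)$, with $\beta\in\Z^n$, $J\subset\{1,\dots,n\}$ and $\theta\in\DD^{|J|}$.
\end{lem}

\begin{proof}
Let $M$ be the group of all such $\chi$. For a monomial $f$ put $(f\cdot\chi)(x,c)=\chi(x,fc)$. This operation preserves $M$. By \ref{para:pr}, so does the decomposition of Lemma \ref{lem:Bass} in any one variable. Fix such a variable $y=x_l$.

By Proposition \ref{prop:log}(b), the section
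\[y^{-1}\cdot\chi_+=\chi_+(y,c/y)-\chi_+(0,c/y)\]
is tame along $y=0$. So it has the form $\chi^{(1)}_0+\chi^{(1)}_+$. Repeating this gives, for every $N$,
\[\chi^{(N)}_+=y^{-N}\cdot\chi_+-\sum_{i=1}^Ny^{i-N}\cdot\chi_0^{(i)}.\]
The terms of the sum are tame along $y=\infty$, by (P3). Choose $N$ such that $\chi_+$ has modulus $N\cdot\infty$ in $y$. Then $\chi_+(y,c/y^N)-\chi_+(y,0)$ is regular along $y=\infty$, by Theorem \ref{thm:RS}. Thus $\chi_+^{(N)}$ is tame there, and hence zero.

The same argument applies to $\chi_-$. So $\chi$ is a finite sum $\sum_iy^i\cdot\chi_i$, where each $\chi_i\in M$ is constant plus multiplicative in $y$. The operations used for the other variables preserve this property. Treating the variables in turn proves the lemma.
\end{proof}

Let $T=\G_m^d$ and $\Lambda=\Z^d$. For primitive $\alpha\in\Lambda$, let $F(T)_\alpha$ be the subgroup generated by the symbols $\phi(x^\alpha;u_1,\dots,u_j)$ in which the $u_l$ are monomials. Let $F(T)_0$ be the group of sections which are tame on $(\P^1)^d$.

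\begin{thm}\label{thm:torus}
We have $F(T)=F(T)_0\oplus\bigoplus_\alpha F(T)_\alpha$. For a toric pair $(X,R)$, the components of a section of $\tF(X,R)$ lie in $\tF(X,R)$. For any basis $\alpha,\beta_2,\dots,\beta_d$ of $\Lambda$, every element of $F(T)_\alpha$ can be written as
\begin{equation}\label{eq:ray}
\sum_{J\subset\{2,\dots,d\}}\phi_J\bigl(x^\alpha;(x^{\beta_l})_{l\in J}\bigr),\qquad\phi_J\in\DD^{|J|}.
\end{equation}
\end{thm}

\begin{proof}
Given such a basis, let $\gamma_1,\dots,\gamma_d$ be the dual cocharacters. On any smooth $T$-scheme put
\[\pr_\alpha=\pr_+^{\gamma_1}\pr_0^{\gamma_2}\cdots\pr_0^{\gamma_d},\]
where the superscript indicates the action used. By Lemma \ref{lem:Bass}, the image of $\pr_\alpha$ on $F(T)$ consists of sums \eqref{eq:ray}. By Lemma \ref{lem:weight}, $\pr_\alpha$ fixes a symbol $\phi(g;u)$ in semi-invariant units if the weight of $g$ is a positive multiple of $\alpha$, and kills it otherwise. By (P3) it kills $F(T)_0$. Together with \ref{para:pr}, this proves everything except that the summands generate $F(T)$.

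Let $a\in F(T)$. Each of the $2d$ boundary divisors of $(\P^1)^d$ gives a chain \eqref{eq:chain}. We use induction on the sum of the positions of $a$ in these chains. If $a\notin F(T)_0$, we may assume that $a$ is not tame along $x_1=0$.

The graded piece in which $a$ has nonzero class is detected by one or several of the maps $\chi_l$ of \ref{para:chi}, for some $m\ge1$. These maps commute with each $\pr_\alpha$, where the coordinate $c$ has weight $(-m,0,\dots,0)$. By Proposition \ref{prop:lip} and Lemma \ref{lem:liouville}, each $\chi_l(a)$ is a finite sum of symbols $\theta(x^\beta c;x_J)$. The weights $(-m,\beta)$ are nonzero. Let $\alpha$ run through the primitive vectors on their rays. Then all the relevant $\chi_l$ vanish on
\[a-\sum_\alpha\pr_\alpha a.\]
So this section has smaller position along $x_1=0$, and no larger position along the other divisors.
\end{proof}

\section{The variation of a symbol}\label{sec:symb}

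\begin{lem}\label{lem:omega}
\textup{(1)} Every $\phi\in\DD^j$ satisfies the Steinberg relation in any two of the variables $u_l$.

\textup{(2)} Let $\phi\in\DD^j$ be additive in $t$ and of slope $\le1$ along $t=\infty$. There is a unique $\lambda\in\Hom(\Omega^j,F)$ with $\phi(t;u)=\lambda(t\dlog u)$.
\end{lem}

\begin{proof}
We omit the variables which play no role. By Lemma \ref{lem:Bass}, a section on $\A^1$ which vanishes at $0$ and is tame at $\infty$ is zero. By \eqref{eq:res}, this applies to $x\mapsto\phi(t;x,1-x)$. That proves (1).

For (2), note that $\phi(t;-1)=0$. This is trivial if $p=2$, and otherwise $\phi(t;-1)=2\phi(t/2;-1)=0$. So by (1), $\phi$ is alternating. Consider
\[x\longmapsto\phi(tx;x)+\phi(t(1-x);1-x)=\phi\bigl(tx;\tfrac{x}{x-1}\bigr)+\phi(t;1-x).\]
By \eqref{eq:res}, the first expression is regular at $x=0$ and $x=1$, with value zero. By Proposition \ref{prop:log}(b), the second is tame at $x=\infty$. So the section is zero. For a function field $K$, the quotient of $K\otimes K^\times$ by the $K$-span of the elements $x\otimes x+(1-x)\otimes(1-x)$ is $\Omega^1_K$. Hence $\phi$ induces maps $\lambda_K:\Omega^j_K\to F(K)$.

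The generic section $\lambda_K(t\,dx_1\cdots dx_j)$ on $\A^{j+1}$ is regular where all $x_l\neq0$, and it is invariant under each translation $x_l\mapsto x_l+1$. It is therefore regular. Its pullback along any map $(h,f_1,\dots,f_j)$ from a smooth variety is generically $\lambda_K(h\,df_1\cdots df_j)$. To see this, translate so that no $f_l$ is zero. By (P1), the maps $\lambda_K$ define a homomorphism of sheaves.
\end{proof}

\begin{prop}\label{prop:var}
Let $\phi\in\DD^j$ have slope $\le r$ along $t=\infty$, where $r\ge1$. Then $\partial\phi$ has slope $\le r$, and $\tr_r\phi$ and $\tr_r\partial\phi$ come from homomorphisms $\lambda:\Omega^j\to F$ and $\mu:\Omega^{j-1}\to F$.

Let $u_0,\dots,u_j\in L^\times$ with $v(u_0)<0$, let $c_0,\dots,c_j\in O$, and put $\tilde u_l=u_l(1+c_lu_0^{-r})$. Then
\begin{equation}\label{eq:var}
\begin{aligned}
\phi(\tilde u_0;\tilde u_1,\dots,\tilde u_j)&-\phi(u_0;u_1,\dots,u_j)\\
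\sim{}&\lambda\Bigl(\sum_{l=0}^j(-1)^lc_l\dlog u_0\cdots\widehat{\dlog u_l}\cdots\dlog u_j\Bigr)\\
&+\mu\Bigl(\sum_{l=1}^j(-1)^{l-1}c_l\dlog u_1\cdots\widehat{\dlog u_l}\cdots\dlog u_j\Bigr).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Put $w=1/u_0$. Regard the left side of \eqref{eq:var} as a section $\delta$ on a neighbourhood of $w=0$ in $\A^1_w\times\A^{j+1}_c\times(\P^1)^j$, with the divisors $w=0$ and $u_l=0,\infty$ removed. It is tame along $w=0$ by Proposition \ref{prop:log}, and along the other divisors by Lemma \ref{lem:Bass}. By (P3) and Proposition \ref{prop:log}, $\partial\phi$ has slope $\le r$. Changing one variable at a time and using Lemma \ref{lem:tame}, we get
\[\delta\sim\delta_0+\dots+\delta_j\]
at every $O$-point with $v(w)>0$, where $\delta_l$ changes only $u_l$.

The section $\delta_0$ is regular along $w=0$. Let $\lambda(c_0;u)$ be its restriction. Let $\mu$ be the corresponding section for $\partial\phi$. Up to the sign of $c_0$, these are $\chi_1(\phi)$ and $\chi_1(\partial\phi)$. By Proposition \ref{prop:lip} and Lemma \ref{lem:omega}, they come from homomorphisms on $\Omega^j$ and $\Omega^{j-1}$.

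To identify them, let $\sigma$ be the automorphism $t\mapsto t(1+cw^r)$ at $t=1/w=\infty$. As $\phi$ has modulus $(r+1)\infty$, \ref{para:symb} gives
\[\lambda(c)=(\sigma\phi-\phi,w)=(\phi,\sigma^{-1}(w)/w)=-(\phi,1-cw^r)=(\tr_r\phi)(c).\]
The last equality is the reciprocity law. Likewise $\mu=\tr_r\partial\phi$.

The section $\delta_0-\lambda(c_0;u)$ is regular along $w=0$, vanishes there, and is tame along the other divisors. Compare an $O$-point $(w,c,u)$ with $(0,c,u)$ by Lemma \ref{lem:tame}, with $w=0$ no longer part of the boundary. This gives $\delta_0\sim\lambda(c_0;u)$ whenever $v(w)>0$.

Now take $u_0=u_1=t$ and $c_0=c_1=c$, with the other variables generic. We obtain
\[\phi(t;1+ct^{-r},u_2,\dots,u_j)\sim\mu(c;u_2,\dots,u_j)-\lambda(c;t,u_2,\dots,u_j)\]
at the generic point of $w=0$. The comparison just used extends this to all $O$-points with $v(w)>0$. This computes $\delta_1$. The other $\delta_l$ follow by antisymmetry, which holds by Lemma \ref{lem:omega}(1).
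\end{proof}

\begin{cor}\label{cor:slope}
A section $\phi\in\DD^j$ has slope $\le r$ along $t=\infty$ if and only if $\phi\in\DD^j_r$. Let $\phi\in\DD^j_r$ with $r\ge1$. If $\lambda=0$, then $\phi$ has modulus $r\cdot\infty$. If in addition $r\ne0$ in $k$, then $\phi\in\DD^j_{r-1}$.
\end{cor}

\begin{proof}
Suppose $\phi$ has slope $\le n$, with $n\ge1$. If $\tr_n\phi=\tr_n\partial\phi=0$, then \eqref{eq:var} and Proposition \ref{prop:log}(c) show that it has slope $\le n-1$. Conversely, if $\phi$ has slope $\le n-1$, then so does $\partial\phi$; for $n=1$ both are zero. Then both leading terms at level $n$ vanish, by Proposition \ref{prop:log}(c). Descending induction gives the first claim. The others follow from \ref{para:chi} and \eqref{eq:prime}.
\end{proof}

\section{The image of the characteristic form}\label{sec:image}

\begin{thm}\label{thm:BK}
For every SNC pair, $\tF_{(X,R)}=\FBK_{(X,R)}$.
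\end{thm}

\begin{proof}
\emph{Admissible symbols have modulus $R$.} Let $a=\phi(g;u)$ be admissible. We work at the generic point of $D_i$, with equation $z$. If $v_i(g)\ge0$, then $a$ is tame. Otherwise put $m=-r\,v_i(g)$. By \eqref{eq:var} and Proposition \ref{prop:log}, $a$ has slope $\le m$. This settles case (A1).

In case (A2), apply \eqref{eq:var} to the change $z\mapsto z(1+z^m\tau)$. Here $c_l\equiv v_i(u_l)\,g^rz^m\tau$ mod $\fm$, with $u_0=g$. So the right side is $\sim0$. Thus the characteristic form at level $m+1$ vanishes, and $a$ has modulus $mD_i$.

\emph{The converse inclusion.} Use induction on $\sum(n_i-1)$. By Proposition \ref{prop:red}, it suffices to treat global sections on a toric pair. By Theorem \ref{thm:torus}, we may assume that $a\in\tF(X,R)$ is nonzero and of the form \eqref{eq:ray}. If $\alpha_i\ge0$ for all $i\le\nu$, then $a$ is tame. So assume that some such $\alpha_i$ is negative.

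Let $r\ge1$ be minimal with all $\phi_J\in\DD^{|J|}_r$, and let $\lambda_J,\mu_J$ be the leading terms. With $\beta_J=\bigwedge_{l\in J}\beta_l$, the element
\[\omega=\sum_J\bigl((\alpha\wedge\beta_J)\otimes\lambda_J+\beta_J\otimes\mu_J\bigr)\in\bigoplus_{j\ge0}\bigwedge\nolimits^{j+1}\Lambda\otimes\Hom(\Omega^j,F)\]
is nonzero. Let $\iota_l$ be contraction with the $l$-th coordinate of $\Lambda$. In the standard basis write $\iota_l\omega=\sum_Ie_I\otimes\theta_I$.

Fix $i\le\nu$ with $\alpha_i<0$, and put $m_i=-r\alpha_i$. At the generic point of $D_i\times\A^1_c$, multiply $x_l$ by $1+cx^{-r\alpha}$. By \eqref{eq:var}, the resulting change of $a$ is
\[\sim\sum_I\theta_I(c\dlog x_I).\]
This section is constant plus multiplicative in each coordinate. By Lemma \ref{lem:Bass}, it is $\sim0$ only if it is zero, and then all $\theta_I$ vanish.

Some $\iota_l\omega$ is nonzero. So by Proposition \ref{prop:log}, the slope of $a$ along $D_i$ is exactly $m_i$. In particular $r$ does not depend on the basis, and $m_i\le n_i$. Suppose $m_i=n_i$. Then $p>0$ by \eqref{eq:prime}. Moreover the change for $l=i$ is congruent to the identity modulo $x_i^{n_i+1}$, so $\iota_i\omega=0$.

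Let $I_0$ be the set of $i\le\nu$ with $-r\alpha_i=n_i$. If $I_0$ is empty, all terms of \eqref{eq:ray} satisfy (A1). Otherwise let $W\subset\Lambda/p$ be the subspace on which the coordinates in $I_0$ vanish. Choose $\beta_2,\dots,\beta_d$ so that $W$ is spanned by a subset of the reductions of $\alpha,\beta_2,\dots,\beta_d$. This is possible because ${\rm SL}_{d-1}(\Z)\to{\rm SL}_{d-1}(\mathbb F_p)$ is surjective.

With this basis, $\omega$ lies in $\bigoplus_j\bigwedge^{j+1}W\otimes\Hom(\Omega^j,F)$. Consider one term of \eqref{eq:ray}. If $\lambda_J=\mu_J=0$, then $\phi_J\in\DD^{|J|}_{r-1}$, and the term is zero or satisfies (A1) with $r-1$. Otherwise $\beta_l\in W$ for all $l\in J$, and either $\alpha\in W$ or $\lambda_J=0$. The term then satisfies (A2) for $i\in I_0$ and (A1) for the other $i$.
\end{proof}

Theorems \ref{thm:AS} and \ref{thm:BK} together give Theorem \ref{thm:intro1}.

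\begin{proof}[Proof of Theorem \ref{thm:intro2}]
Injectivity is Theorem \ref{thm:AS}. By Theorem \ref{thm:BK}, it remains to compute the characteristic forms of admissible symbols. We will use that an element of $\DD^j$ with modulus $2\infty$ is additive in $t$ and compatible with traces. This holds because $h_0(\P^1,2\infty)_{\rm Nis}=\Z\oplus\G_a$.

\emph{A normalization.} Suppose $\lambda=0$. If $r\ne0$ in $k$, then \eqref{eq:main} is zero, and we may replace $r$ by $r-1$ (Corollary \ref{cor:slope}). Suppose instead that $p\mid r$ and $r\ge3$. Put
\[\phi'(t;u)=-\sum_{\zeta^{r-1}=1}\phi(\zeta t;u),\]
where the sum is a transfer. Both $\phi$ and $\phi'$ have modulus $r\cdot\infty$. At this level, $t\mapsto\zeta t$ scales the normal vectors by $\zeta^{r-1}=1$ and the tangent vectors by $\zeta^r=\zeta$. So the normal components of the characteristic forms of $\phi$ and $\phi'$ agree, as $1-r\equiv1$ mod $p$. The tangential components of $\phi'$ vanish, because those of $\phi$ are given by $\mu$ and $\sum\zeta=0$.

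Hence $\phi'\in\DD^j_{r-1}$, and $\phi'(g;u)$ satisfies (A1) everywhere. The section $\phi-\phi'$ has the same leading terms as $\phi$. So, without changing either the group generated by the symbols or the group generated by the functions \eqref{eq:main}, we may restrict to $\phi$ satisfying:
\begin{itemize}
\item[(N)] if $\lambda=0$, then either $r=p=2$, or $r\ge3$ and the normal component of $\cha^{(r\infty)}(\phi)$ is zero.
\end{itemize}

\emph{The computation.} We show that under (N) the characteristic form of $\phi(g;u)$ is \eqref{eq:main}, corrected by \eqref{eq:corr}. Work at the generic point of $V_i$, and put $n=n_i\ge2$, $e=-v_i(g)$ and $u_0=g$. If $e\le0$, the symbol is tame and both sides vanish. So assume $e>0$.

For $f\in\sO(U)^\times$, the coordinates of \ref{para:dil} give
\[p_2^*f/p_1^*f\equiv1+\xi(f)/f\mod\fm^n.\]
If $p>0$, $p\mid v_i(f)$ and $(p,n)\neq(2,2)$, the congruence holds modulo $\fm^{n+1}$. It also holds modulo $\fm^{n+1}$ whenever $v_i(f)=0$.

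Suppose first that (A1) holds, or that (A2) holds with $p\mid e$ and $(p,n)\ne(2,2)$. Then \eqref{eq:var} applies with $c_l\equiv g^r\xi(u_l)/u_l$ mod $\fm$. By \eqref{eq:res} we may replace $c_l$ by this value. The right side of \eqref{eq:var} then becomes \eqref{eq:main}. Its arguments are regular forms, by admissibility.

Next suppose that (A2) holds with $p\nmid e$ and $(p,n)\ne(2,2)$. Then $\lambda=0$. We claim that changing $g$ alone has an effect $\sim0$.

If $r\ge3$, then $p_2^*g/p_1^*g=1+cg^{1-r}$ with $c\in O$, since $n-1\ge(r-1)e$. By (N), the section $\phi(t(1+ct^{1-r});u)-\phi(t;u)$ is regular along $t=\infty$ and vanishes there. So the claim follows from Lemma \ref{lem:tame}, as in the proof of Proposition \ref{prop:var}. If $r=2$, then $e>1$, so $p_2^*g-p_1^*g\in\fm$. As $\phi$ is additive, the claim follows from \eqref{eq:res}. In both cases \eqref{eq:var} with $c_0=0$ now gives \eqref{eq:main}.

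Finally suppose that (A2) holds with $p=n=2$. Then $\phi$ has modulus $2\infty$, so it is additive and $2\phi=0$. We may therefore replace $u_l$ by the unit $u_l'$. Changing $g$ contributes $\phi(p_2^*g-p_1^*g;u')$, and modulo $\fm$ we have
\[p_2^*g-p_1^*g\equiv\begin{cases}\xi(g)+z^2g\,\tau^2&\text{if }(r,e)=(1,2),\\ zg\,\tau&\text{if }(r,e)=(2,1).\end{cases}\]
Since $\phi=\lambda(t\dlog u)$ for $r=1$, this and \eqref{eq:var} with $c_0=0$ give the sum of \eqref{eq:main} and \eqref{eq:corr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
By Theorem \ref{thm:AS}, moduli and slopes are preserved by all homomorphisms of sheaves between reciprocity sheaves. Let $\theta\in\Hom(\Omega^j,F)$. Substituting $t(1+ct^{-r})$ and $u_l(1+ct^{-r-1})$ in the form $t^r\dlog u$ shows that $\theta(t^r\dlog u)\in\DD^j_r$, with first leading term $r\theta$. Corollary \ref{cor:slope} and induction then give
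\[\DD^j_r=\Bigl\{\sum_{q=1}^r\theta_q(t^q\dlog u)\Bigm|\theta_q\in\Hom(\Omega^j,F)\Bigr\}\qquad\text{if }p=0\text{ or }r<p.\]

In (1), an admissible symbol which is not tame has $r\le n_i$ for some $i$. Take $r$ minimal. Then $\lambda\ne0$, so (A2) cannot occur. The displayed formula gives one inclusion. For the other, a section of $\Omega^j_X(\log D)(R-D)$ is, at each generic point of $D$, a sum of forms $g\dlog u$ satisfying (A1) with $r=1$.

In (2), case (A2) forces $\lambda=\mu=0$. In case (A1), the two forms in \eqref{eq:main} have the shape $z^{1-n}(\dlog z\wedge\eta+\eta')$ with $\eta,\eta'$ regular. The contraction of such a form with $\xi$ restricts to $z^{-n}\xi(z)\,\eta$. Conversely, for units $h,u_l$ and $\eta=h\dlog u$, the symbol $\theta(z^{1-n}\eta)$ has characteristic form $(1-n)\,\theta(z^{-n}\xi(z)\,\eta)$. These $\eta$ generate $\Omega^j_D$ locally.
\end{proof}

\begin{exs}
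(1) For $F=W_{s+1}$, the Teichm\"uller lift $\phi=[t]$ has $r=p^s$ and $\lambda=V^s$. Admissibility is Matsuda's condition, and \eqref{eq:main} is $\xi\mapsto V^s(g^{p^s-1}\xi(g))$. Compare \cite[Corollary 5.6]{RS}.

(2) For $F=\Omega^j$, the section $\phi=t\dlog u$ has $r=1$, $\lambda={\rm id}$ and $\mu=d$. Then \eqref{eq:main} is Cartan's expression $\iota_\xi d\omega+d\iota_\xi\omega$ for $\omega=g\dlog u$, and \eqref{eq:corr} is the Frobenius term of \cite[Theorem 6.6]{RS}.

(3) For the sheaf of closed $1$-forms with $p>0$, the section $\phi=t^p\dlog u$ has $r=p$, $\lambda=0$ and $\mu=d$. So the last alternative in (A2) does occur with a nonzero leading term.
\end{exs}

\begin{thebibliography}{KSY22}

\bibitem[AS09]{AS09} A.~Abbes and T.~Saito, \emph{Analyse micro-locale $\ell$-adique en caract\'eristique $p>0$: le cas d'un trait}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009).

\bibitem[AS11]{AS11} A.~Abbes and T.~Saito, \emph{Ramification and cleanliness}, Tohoku Math. J. \textbf{63} (2011).

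\bibitem[Bl77]{Bl} S.~Bloch, \emph{Algebraic $K$-theory and crystalline cohomology}, Publ. Math. IH\'ES \textbf{47} (1977).

\bibitem[Br83]{Br} J.-L.~Brylinski, \emph{Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces}, Ann. Inst. Fourier \textbf{33} (1983).

\bibitem[Da08]{Da} J.~F.~Davis, \emph{Some remarks on Nil groups in algebraic $K$-theory}, arXiv:0803.1641.

\bibitem[JS26]{JS} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem[Ka89]{Ka} K.~Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989).

\bibitem[Ke05]{Ke} K.~S.~Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005); numbering as in arXiv:math/0303382.

\bibitem[KM26]{KM} A.~Krishna and S.~Majumder, \emph{Kato's ramification filtration via de Rham--Witt complex and applications}, arXiv:2601.12177.

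\bibitem[KR10]{KR} K.~Kato and H.~Russell, \emph{Modulus of a rational map into a commutative algebraic group}, Kyoto J. Math. \textbf{50} (2010).

\bibitem[KSY22]{KSY} B.~Kahn, S.~Saito and T.~Yamazaki, \emph{Reciprocity sheaves, II}, Homology Homotopy Appl. \textbf{24} (2022).

\bibitem[Ma97]{Ma} S.~Matsuda, \emph{On the Swan conductor in positive characteristic}, Amer. J. Math. \textbf{119} (1997).

\bibitem[RR24]{RR} F.~Ren and K.~R\"ulling, \emph{Duality for Hodge--Witt cohomology with modulus}, preprint, 2024.

\bibitem[RS18]{RS0} K.~R\"ulling and S.~Saito, \emph{Reciprocity sheaves and their ramification filtrations}, arXiv:1812.08716.

\bibitem[RS22]{RS} K.~R\"ulling and S.~Saito, \emph{Ramification theory for reciprocity sheaves, III, Abbes--Saito formula}, arXiv:2204.10637.

\bibitem[RS23]{HLS} K.~R\"ulling and S.~Saito, \emph{Ramification theory of reciprocity sheaves, II, Higher local symbols}, Eur. J. Math. \textbf{9} (2023).

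\bibitem[RY16]{RY} K.~R\"ulling and T.~Yamazaki, \emph{Suslin homology of relative curves with modulus}, J. London Math. Soc. \textbf{93} (2016).

\bibitem[Sa20]{S20} S.~Saito, \emph{Purity of reciprocity sheaves}, Adv. Math. \textbf{366} (2020), 107067.

\bibitem[Sa23]{S23} S.~Saito, \emph{Reciprocity sheaves and logarithmic motives}, Compos. Math. \textbf{159} (2023).

\bibitem[TS17]{TS} T.~Saito, \emph{Wild ramification and the cotangent bundle}, J. Algebraic Geom. \textbf{26} (2017).

\bibitem[Ya17]{Ya} Y.~Yatagawa, \emph{Equality of two non-logarithmic ramification filtrations of abelianized Galois group in positive characteristic}, Doc. Math. \textbf{22} (2017).

\end{thebibliography}
\end{document}
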